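\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{amsthm,amsmath,amsfonts,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\GW}{\mathsf{GW}_{2,2}}
\newcommand{\Wp}{\mathsf{W}_p}
\newcommand{\TV}{\mathsf{d}_{\mathrm{TV}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dl}{\underline{\delta}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[A short proof of separated minimax rates]{A short proof of the minimax rates for optimal transport distances under vanishing separation}
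\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kato and Wang recently determined, up to logarithmic factors, the minimax rates for estimating the $p$-Wasserstein distance $\Wp$ and the quadratic Gromov--Wasserstein distance $\GW$ when the population distance is at least $\dl$, where $\dl$ may tend to zero with the sample size. We give a shorter proof of their results, with no loss in the logarithmic factors. For $\Wp$, the only result from optimal transport theory that we use is Kantorovich duality. All nonparametric lower bounds come from one pair of priors, which put independent weights on a grid. The laws of the weights are read off from Lagrange's interpolation formula, and rejection sampling shows that the priors cannot be told apart. A single greedy matching lemma controls both these priors and the empirical estimator. The proof also removes the logarithmic factor from the upper bound for $\Wp$ when $4<d<2p$ and $d\ne p$.
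\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
Optimal transport (OT) distances are usually computed from samples, and the attainable accuracy depends on how far apart the two populations are. Consider $n$ observations from each of two distributions on the unit ball of $\R^d$, with $d>2p$. The empirical estimator of $\Wp$ has worst-case error of order $n^{-1/d}$, but for $p>1$ it does better when the distance is bounded below \cite{CRLVP20,MN24}. Kato and Wang \cite{KW26} described the whole transition. Their main theorem says that the minimax risk over pairs with $\Wp\ge\dl$ lies between constant multiples of
\[
(n\log n)^{-1/d}\wedge\big(\dl^{1-\alpha}(n\log n)^{-\alpha/d}\big)
\quad\text{and}\quad
n^{-1/d}\wedge\big(\dl^{1-\alpha}n^{-\alpha/d}\big),\qquad \alpha=p\wedge2.
\]
Two companion theorems treat the case $d\le2p$ and the quadratic Gromov--Wasserstein (GW) distance. The proofs draw on a number of substantial auxiliary results, listed in Table \ref{tab: comparison}. The purpose of this paper is to prove all three theorems without them.

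We keep the geometric devices of \cite{KW26}. Separation is created by adding atoms, by translating a symmetric measure, or by dilating, and the bias of the empirical estimator is bounded by matching the midpoints of sampled pairs. The simplification comes from three other places.

First, the priors are explicit. We put i.i.d.\ weights on about $n\log n$ grid points. Under one prior most weights equal $1$, and under the other a constant fraction of them vanish. The two weight distributions are the positive and negative parts of a Lagrange interpolation formula, so they share about $\log n$ moments. If the data are generated by rejection sampling, then with high probability no grid point is examined often enough to reveal a higher moment. This gives the scale $n\log n$ directly, with no Poissonization and no random relabeling of the grid.

Second, the empty grid points reduce the lower bounds on the distances to counting. This applies to $\GW$ as well, where no alignment over isometries is needed.

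Third, one greedy coupling serves all powers of the distance at once. For $d\le2p$, we also sort the sampled pairs by length before matching them. Markov's inequality then takes the place of the regularity theory of optimal couplings, and the phase transition at $p=d$ is the point where a geometric series starts to diverge.

\begin{table}[htbp]
\centering
\caption{Auxiliary results used in \cite{KW26} and their replacements.}
\label{tab: comparison}
\small
\begin{tabular}{@{}ll@{}}
\toprule
\textbf{Used in \cite{KW26}} & \textbf{Used here}\\
\midrule
Packing and testing bounds \cite[Propositions 9, 10]{NR22} & Lemma \ref{lem: weights}, Proposition \ref{prop: priors}\\
Empirical rates \cite{FG15}; dyadic coupling for general costs & Lemma \ref{lem: greedy}\\
Cyclical monotonicity; two-sided Bregman estimate & Inequalities \eqref{eq: smooth}, \eqref{eq: pointwise}\\
Shortening principle; Kirszbraun's theorem & Markov's inequality\\
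Concentration for random permutations & Variance bound \eqref{eq: variance}\\
GW comparison from \cite{KW25} & Lemma \ref{lem: GW}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Literature review}
Matching along nested partitions is a classical way to bound empirical transport costs \cite{Dud69,DSS13,FG15,WB19}, and Lemma \ref{lem: greedy} is a version of it. Faster rates for the transport cost were obtained through duality in \cite{CRLVP20,MN24,HSM24}. The midpoint argument in Section \ref{sec: upper} is due to \cite{KW26}. Population potentials were used to bound the empirical cost from below in \cite{KW25}, among other places, and an optimal coupling was split into layers in \cite{SH25} to handle unbounded supports.

Without separation, Niles-Weed and Rigollet \cite{NR22} proved the lower bound $(n\log n)^{-1/d}$; see also \cite{Lia19} for $p=1$. Our Proposition \ref{prop: priors} follows their strategy of comparing a nearly uniform distribution of bounded $\chi^2$-divergence with a distribution far from uniform, and its part (iii) is the analogue of their Proposition 9. Moment matching with independent weights is the standard route to $n\log n$ lower bounds for discrete distributions \cite{VV11,WY16,JHW18}. The interpolation nodes in Lemma \ref{lem: weights}, namely the squares and a few extra points, are modeled on \v{S}palek's dual polynomial \cite{Spa08}. Similar nodes were recently used for R\'enyi entropy estimation in \cite{Wan26}.

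The GW distance was introduced in \cite{Mem11}. The upper bound for $\GW$ is due to \cite{ZGMS24}; we recall its proof and claim no simplification there. Lemma \ref{lem: GW} takes over the role that the comparison between $\GW$ and the Procrustes distance plays in \cite{ZGMS24,KW25}.

\subsection{Organization}
Section \ref{sec: prelim} fixes the setting, and Section \ref{sec: main} states the three theorems. Section \ref{sec: proof1} gives a complete proof of the main one, Theorem \ref{thm: main}. Sections \ref{sec: proof2} and \ref{sec: proof3} obtain the other two from the same tools.

\subsection{Notation}
We write $[k]=\{1,\dots,k\}$, $a\wedge b=\min\{a,b\}$, and $a\vee b=\max\{a,b\}$. The closed ball of radius $r$ about the origin of $\R^d$ is $B_d(r)$, the first coordinate vector is $e_1$, and $\TV$ is the total variation distance. Constants in $\lesssim$ and $\asymp$ depend only on the dimensions and on the exponents $p,r$. In particular, they do not depend on the parameter $A$ of Section \ref{sec: priors} until $A$ has been fixed in terms of $p$ and $d$.

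\section{Preliminaries}
\label{sec: prelim}
We observe independent i.i.d.\ samples of sizes $n$ and $m$ from $\mu$ and $\nu$. Their empirical distributions are $\hat\mu_n$ and $\hat\nu_m$, and $N=n\wedge m$.

\subsection{Optimal transport}
Let $\Pi(\mu,\nu)$ be the set of couplings of $\mu$ and $\nu$. For a continuous cost $\sfc$ on a product of compact sets, put $\OT_{\sfc}(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\int\sfc\,d\pi$. Mixing couplings shows that $\OT_\sfc$ is jointly convex. The cost $\|x-y\|^p$ gives $\Wp^p$. Kantorovich duality \cite[Chapter 1]{San15} states that
\begin{equation}
\OT_\sfc(\mu,\nu)=\max_{f(x)+g(y)\le\sfc(x,y)}\Big(\int f\,d\mu+\int g\,d\nu\Big),
\label{eq: duality}
\end{equation}
and that the maximum is attained by continuous functions with $f(x)=\min_y\{\sfc(x,y)-g(y)\}$ and $g(y)=\min_x\{\sfc(x,y)-f(x)\}$. Such functions have oscillation at most $2\|\sfc\|_\infty$.

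\subsection{Gromov--Wasserstein distance}
For compactly supported $\mu$ on $\R^{d_x}$ and $\nu$ on $\R^{d_y}$,
\[
\GW^2(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\E\big[(\|X-X'\|^2-\|Y-Y'\|^2)^2\big],
\]
where $(X,Y)$ and $(X',Y')$ are independent with law $\pi$. We put $\Phi(\mu)=\E[\|X-X'\|^4]$. This is a polynomial in the moments of $\mu$ of order at most four.

\subsection{Minimax risks}
Define
\[
\calR^{\Wp}_{n,m,d}(\dl)=\inf_{\hat W}\sup_{\Wp(\mu,\nu)\ge\dl}\E_{\mu,\nu}\big[|\hat W-\Wp(\mu,\nu)|\big],
\]
where $\hat W$ ranges over all estimators and $\mu,\nu$ over distributions on $B_d(1)$. Define $\calR^{\mathsf{GW}}_{n,m,d_x,d_y}(\dl)$ in the same way, with $\mu$ on $B_{d_x}(1)$ and $\nu$ on $B_{d_y}(1)$. Both risks are nonincreasing in $\dl$. Embedding one ball in another shows that it suffices to prove lower bounds for $\GW$ when $d_x=d_y$. When the dimensions agree, the two samples play symmetric roles, and we always assume $N=n\le m$.

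\section{Main results}
\label{sec: main}
The statements below are Theorems 3.1--3.3 of \cite{KW26}, with a slightly better upper bound in the second. In each of them, $N$ exceeds a constant depending only on $p$ and the dimensions, and the upper bound is attained by the empirical estimator.

\subsection{Wasserstein distance}
\begin{theorem}[The case $d>2p$]
\label{thm: main}
Let $p\ge1$, $d>2p$, $\alpha=p\wedge2$, and $\ell_N=(N\log N)^{-1/d}$. For $0<\dl\le3/4$,
\[
\ell_N\wedge(\dl^{1-\alpha}\ell_N^\alpha)\lesssim\calR^{\Wp}_{n,m,d}(\dl)\lesssim N^{-1/d}\wedge(\dl^{1-\alpha}N^{-\alpha/d}).
\]
\end{theorem}

\begin{theorem}[The case $d\le2p$]
\label{thm: small d}
Let $p\ge1$ and $1\le d\le2p$. Put
\[
\zeta_N(s)=s^{1-p}N^{-1/2}+\ind_{\{d>4\}}\,s^{1-2(1\vee (p/d))}N^{-2/d},\qquad \xi_N(s)=N^{-1/(2p)}\wedge\zeta_N(s).
\]
Let $L_N=\log N$ if $d=2p$, $d=4$, or $d=p>4$, and let $L_N=1$ otherwise. For $0<\dl\le3/4$,
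\[
(\log N)^{-\ind_{\{d>4\}}}\,\xi_N(\dl)\lesssim\calR^{\Wp}_{n,m,d}(\dl)\lesssim L_N\,\xi_N(\dl).
\]
\end{theorem}

In \cite{KW26}, the upper bound carries the factor $\log N$ unless $d<4\wedge(2p)$.

\subsection{Quadratic Gromov--Wasserstein distance}
\begin{theorem}
\label{thm: GW}
Let $d=d_x\wedge d_y$, and put
\[
\underline\varphi_N=N^{-1/4}\vee(N\log N)^{-1/d},\qquad \overline\varphi_N=N^{-1/(d\vee4)}(\log N)^{\ind_{\{d=4\}}/2}.
\]
For $0<\dl\le1$,
\[
\underline\varphi_N\wedge(\dl^{-1}\underline\varphi_N^2)\lesssim\calR^{\mathsf{GW}}_{n,m,d_x,d_y}(\dl)\lesssim\overline\varphi_N\wedge(\dl^{-1}\overline\varphi_N^2).
\]
\end{theorem}

\section{Proof of Theorem \ref{thm: main}}
\label{sec: proof1}

\subsection{Method of two fuzzy hypotheses}
We use the following form of the method (cf.\ \cite[Chapter 2]{Tsy09}). Let $(\sfd,q)$ be $(\Wp,p)$ or $(\GW,2)$, and let $\calR$ be the corresponding minimax risk.

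\begin{lemma}
\label{lem: fuzzy}
Let $0<\Delta\le\dl^q$. Let $\nu$ be a fixed distribution on $B_d(1)$, and let $\mu_0,\mu_1$ be random distributions on $B_d(1)$ taking finitely many values. Suppose that $\TV(\E[\mu_0^{\otimes n}],\E[\mu_1^{\otimes n}])\le0.2$ and
\[
\Prob\big(\dl^q\le\sfd^q(\mu_0,\nu)\le\dl^q+\Delta\big)\ge0.8,\qquad
\Prob\big(\sfd^q(\mu_1,\nu)\ge\dl^q+2\Delta\big)\ge0.8.
\]
Then $\calR(\dl)\gtrsim\dl^{1-q}\Delta$.
\end{lemma}

\begin{proof}
Put $a=(\dl^q+\Delta)^{1/q}$ and $b=(\dl^q+2\Delta)^{1/q}$, so that $b-a\gtrsim\dl^{1-q}\Delta$. Given an estimator with maximal risk $R$ on $\{\sfd\ge\dl\}$, test $\mu_0$ against $\mu_1$ by comparing it with $(a+b)/2$. By Markov's inequality, each error probability is at most $0.2+2R/(b-a)$. The second sample has the same law under both hypotheses and is independent of the first, so the two error probabilities add up to at least $0.8$. Hence $R\ge(b-a)/10$.
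\end{proof}

\subsection{Preliminaries}
\begin{lemma}[Greedy coupling]
\label{lem: greedy}
Let $\rho,\rho'$ be finitely supported distributions on a set, and let $\calQ_0,\calQ_1,\dots$ be finite partitions of that set, each refining the previous one. There is $\gamma\in\Pi(\rho,\rho')$ such that $\gamma(Q\times Q^c)\le|\rho(Q)-\rho'(Q)|$ for all $\ell$ and all $Q\in\calQ_\ell$.
\end{lemma}

\begin{proof}
On the union of the supports, the partitions coincide from some level on. Start at that level and move up to level $0$. At each level, pair as much as possible of the unpaired mass of $\rho$ and $\rho'$ inside each cell. At the end, pair the rest arbitrarily. When level $\ell$ has just been processed, no pair crosses the boundary of a cell $Q\in\calQ_\ell$, and one of the two measures is exhausted in $Q$. So the unpaired mass in $Q$ is $|\rho(Q)-\rho'(Q)|$.
\end{proof}

For empirical distributions, pairing in a fixed order makes $\gamma$ a measurable function of the data. From now on, $\calQ_\ell$ is the dyadic partition of $[-1,1]^d$ into $2^{d\ell}$ cubes. By considering the first level that separates $x$ from $y$, we get, for $r>0$,
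\begin{equation}
\|x-y\|^r\lesssim\sum_{\ell\ge0}2^{-r\ell}\sum_{Q\in\calQ_\ell}\ind_{\{x\in Q,\ y\notin Q\}}.
\label{eq: dyadic}
\end{equation}
The resulting series are estimated by splitting the sum where the two terms of the minimum cross: for $a,b>0$,
\begin{equation}
\Psi_r(a,b):=\sum_{\ell\ge0}2^{-r\ell}\big(a\wedge b\,2^{d\ell/2}\big)\lesssim
\begin{cases}
a^{1-2r/d}\,b^{2r/d},& r<d/2,\\
b\log(2+a/b),& r=d/2,\\
b,& r>d/2.
\end{cases}
\label{eq: series}
\end{equation}
We also need the following inequality, for $a,b\in\R^d$:
\begin{equation}
\frac{\|a+b\|^p+\|a-b\|^p}{2}-\|a\|^p\lesssim D(a,b):=\|b\|^p+\ind_{\{p>2\}}\|a\|^{p-2}\|b\|^2.
\label{eq: smooth}
\end{equation}
For $p\le2$, the average on the left is at most $(\|a\|^2+\|b\|^2)^{p/2}\le\|a\|^p+\|b\|^p$ by concavity. For $p>2$, use Taylor's formula at $a$. The linear terms cancel, and the Hessian of $\|x\|^p$ has norm $p(p-1)\|x\|^{p-2}$.

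\subsection{Construction of the priors}
\label{sec: priors}
We first choose the laws of the weights.

\begin{lemma}
\label{lem: weights}
There is an absolute constant $C$ with the following property. For all integers $A\ge4$ and $K\ge2$, there are random variables $\Lambda_0,\Lambda_1$, taking finitely many values in $[0,2AK^2]$, whose first $K$ moments agree and which satisfy
\[
\Lambda_0\in\{1\}\cup[A,\infty),\qquad \E[\Lambda_0^2]\le C,\qquad \Prob(\Lambda_1=0)\ge1/C.
\]
\end{lemma}

\begin{proof}
Let $S=\{1,2,A\}\cup\{2Ai^2:i\in[K]\}$, and put $\sigma_x=\prod_{y\in S\setminus\{x\}}y/(y-x)$ for $x\in S$. By Lagrange's formula, $f(0)=\sum_x\sigma_xf(x)$ for every polynomial $f$ of degree at most $K$. Hence the measures
\[
\sum_{\sigma_x>0}\sigma_x\delta_x\qquad\text{and}\qquad\delta_0+\sum_{\sigma_x<0}|\sigma_x|\delta_x
\]
have the same total mass $Z\ge1$ and the same first $K$ moments. Divide them by $Z$ to obtain the laws of $\Lambda_0$ and $\Lambda_1$. Since $\sigma_2<0$, $\Lambda_0$ takes values in $\{1\}\cup[A,\infty)$. Both $\E[\Lambda_0^2]$ and $1/\Prob(\Lambda_1=0)=Z$ are at most $\sum_xx^2|\sigma_x|$, so it remains to bound this sum.

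For $x\in\{1,2,A\}$, the factors of $\sigma_x$ with $y=2Ai^2$ have product at most $\prod_i(1-\frac1{2i^2})^{-1}\le(1-\frac{\pi^2}{12})^{-1}<6$. Thus $|\sigma_1|,|\sigma_2|\le16$. For $x\ge A$, the factors with $y=1,2$ have product at most $6/x^2$. Thus $A^2|\sigma_A|\le36$, and for $x=2Ai^2$,
\[
x^2|\sigma_x|\le\frac{6}{2i^2-1}\prod_{j\in[K]\setminus\{i\}}\frac{j^2}{|j^2-i^2|}
=\frac{12}{2i^2-1}\cdot\frac{(K!)^2}{(K-i)!\,(K+i)!}\le\frac{12}{i^2}.\qedhere
\]
\end{proof}

Fix an integer $A\ge4$ and a sample size $k$, and put
\[
K=\lceil2\log k\rceil,\qquad M=\lceil(30AKk)^{1/d}\rceil,\qquad J=M^d,\qquad h=\frac1{8M\sqrt d}.
\]
Then $h\asymp J^{-1/d}\asymp(Ak\log k)^{-1/d}$ and $h\le\ell_k$. Let $x_1,\dots,x_J$ be the points of the grid $z+h[M]^d$, where $z=0$ except in Section \ref{sec: proof3}, where $z=7e_1/8$. The set $\calS=\{\pm x_1,\dots,\pm x_J\}$ consists of $2J$ points at mutual distances at least $h$, and it lies in $B_d(\|z\|+1/8)$. For $i\in\{0,1\}$, let $\lambda_1,\dots,\lambda_J$ be independent copies of $\Lambda_i$, and define
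\[
\kappa_j=\frac{\delta_{x_j}+\delta_{-x_j}}2,\qquad \nu=\frac1J\sum_j\kappa_j,\qquad \mu_i=\frac{\sum_j\lambda_j\kappa_j}{\sum_j\lambda_j}.
\]
If all weights vanish, set $\mu_i=\kappa_1$. Let $H_i=\{x\in\calS:\mu_i(\{x\})=0\}$ be the set of empty points.

\begin{proposition}
\label{prop: priors}
There is an absolute constant $c_0\in(0,1)$ such that the following hold when $k$ is large enough in terms of $A$ and $d$.
\begin{enumerate}
\item[(i)] $\TV(\E[\mu_0^{\otimes k}],\E[\mu_1^{\otimes k}])\le0.1$.
\item[(ii)] $\Prob(\nu(H_1)\ge c_0)\ge0.9$.
\item[(iii)] There is a random coupling $\gamma\in\Pi(\mu_0,\nu)$ such that, for all $r>0$,
\[
I_r:=\E\int\|x-y\|^r\,d\gamma\lesssim
\begin{cases}
A^{2r/d-1}h^r,& r<d/2,\\
\sqrt{(\log k)/k},& r\ge d/2.
\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i). We sample from $\mu_i$ by rejection. In each round, propose $j$ uniformly from $[J]$ and accept it with probability $\lambda_j/(2AK^2)$. Upon acceptance, output a draw from $\kappa_j$. Given the weights, the outputs are i.i.d.\ from $\mu_i$. (If all weights vanish, there is no output, and we draw the sample separately.) Record the first $T=4AK^2k$ rounds. Since $T/(KJ)\le e^{-2}$, the probability that some index is proposed at least $K$ times in these rounds is at most
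\[
J\binom TKJ^{-K}\le J\Big(\frac{eT}{KJ}\Big)^K\le Je^{-K}\le\frac J{k^2}.
\]
Given any other sequence of proposals, the probability of a pattern of acceptances and rejections has the form $\prod_j\E[f_j(\Lambda_i)]$, with polynomials $f_j$ of degree less than $K$. It is therefore the same for $i=0$ and $i=1$. So the two records can be coupled to agree with probability at least $1-J/k^2$.

For $i=0$, every weight is at least $1$, so the number of recorded outputs dominates a binomial variable with mean $2k$. By Chebyshev's inequality, it is at least $k$ with probability at least $1-2/k$. When both events occur, the two samples of size $k$ coincide. The total variation is thus at most $J/k^2+2/k$, which tends to zero.

(ii). The number of vanishing weights is binomial with mean at least $J/C$. Apply Chebyshev's inequality, with $c_0=1/(2C)$.

(iii). The variables $\Lambda_0,\Lambda_1$ have a common mean $\bar\lambda\ge1$ and variance at most $C$. For either prior, put $\eta=(J\bar\lambda)^{-1}\sum_j\lambda_j\kappa_j$. Then, for every function $g$,
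\begin{equation}
\E[\eta]=\nu,\qquad \Var\Big(\int g\,d\eta\Big)\le\frac CJ\int g^2\,d\nu,\qquad \mu_i-\eta=(1-\eta(\calS))\mu_i.
\label{eq: variance}
\end{equation}
Now take $i=0$. By the last identity,
\[
\sum_{Q\in\calQ_\ell}|\mu_0(Q)-\nu(Q)|\le2\sum_{Q\in\calQ_\ell}|\eta(Q)-\nu(Q)|.
\]
The sum on the right has mean at most $\E[|\Lambda_0-\bar\lambda|]\le2\E[\Lambda_0-1]\le2\E[\Lambda_0^2]/A\le2C/A$. By \eqref{eq: variance} and the Cauchy--Schwarz inequality, its mean is also at most $\sqrt{C2^{d\ell}/J}$. The coupling of Lemma \ref{lem: greedy} therefore satisfies $I_r\lesssim\Psi_r(1/A,J^{-1/2})$ by \eqref{eq: dyadic}, and \eqref{eq: series} finishes the proof.
\end{proof}

\subsection{Lower bound for $1\le p\le2$}
By monotonicity of the risk, we may assume $\dl\ge\ell_n$. Take $k=n$, so that $h\le\dl$. Translate $\calS,\nu,\mu_i$ by $3e_1/4$, keeping their names. Put $x_*=-e_1$ and $y_*=x_*+2^{1/p}\dl e_1$, and consider
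\[
\tilde\mu_i=\frac{\delta_{x_*}+\mu_i}2,\qquad\tilde\nu=\frac{\delta_{y_*}+\nu}2.
\]
These measures live on $B_d(1)$. Every point of $\calS$ is at distance at least $13/8\ge\|x_*-y_*\|+h$ from $x_*$. Hence, for $x$ and $y$ in the supports of $\tilde\mu_i$ and $\tilde\nu$,
\begin{equation}
\|x-y\|^p\ge2\dl^p\,\ind_{\{x=x_*\}}+h^p\,\ind_{\{y\in H_i\}}.
\label{eq: pointwise}
\end{equation}
Integrating \eqref{eq: pointwise}, and using convexity for the upper bound, we obtain
\[
\dl^p+\tfrac12h^p\nu(H_i)\le\Wp^p(\tilde\mu_i,\tilde\nu)\le\dl^p+\tfrac12\Wp^p(\mu_i,\nu).
\]
Let $\Delta=c_0h^p/4$. By Proposition \ref{prop: priors}~(ii), $\Wp^p(\tilde\mu_1,\tilde\nu)\ge\dl^p+2\Delta$ with probability at least $0.9$. By (iii) and Markov's inequality, $\Prob(\Wp^p(\tilde\mu_0,\tilde\nu)>\dl^p+\Delta)\lesssim A^{2p/d-1}$. As $d>2p$, we can fix $A$ so that this probability is at most $0.2$. Replacing each observation by $x_*$ with probability $1/2$ does not increase the total variation in (i). Lemma \ref{lem: fuzzy} now gives $\calR^{\Wp}_{n,m,d}(\dl)\gtrsim\dl^{1-p}h^p\asymp\dl^{1-p}\ell_n^p$. \qed

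\subsection{Lower bound for $p>2$}
Let $\nu_s$ be the translate of $\nu$ by $se_1$. It lives on $B_d(1)$ for $0<s\le3/4$.

\begin{lemma}
\label{lem: shift}
Let $p>2$, $d>4$, $0<s\le3/4$, and $\Delta=c_0s^{p-2}h^2/2$. Then $\Wp(\mu_i,\nu_s)\ge s$ always, and
\[
\Prob\big(\Wp^p(\mu_1,\nu_s)\ge s^p+2\Delta\big)\ge0.9,\qquad
\Prob\big(\Wp^p(\mu_0,\nu_s)>s^p+\Delta\big)\lesssim A^{4/d-1}+\frac{I_p}{s^{p-2}h^2}.
\]
\end{lemma}

\begin{proof}
Fix the weights, and let $(X,Y)$ be any coupling of $\mu_i$ and $\nu$. Both marginals have mean zero, so $\E[\|se_1+Y-X\|^2]=s^2+\E[\|Y-X\|^2]\ge s^2+h^2\nu(H_i)$. By Jensen's inequality,
\[
\Wp^p(\mu_i,\nu_s)\ge\big(s^2+h^2\nu(H_i)\big)^{p/2}\ge s^p+s^{p-2}h^2\nu(H_i).
\]
This proves the first two claims. Next, let $(X,Y)\sim\gamma$ and let $\varepsilon$ be an independent random sign. By symmetry, $(\varepsilon X,\varepsilon Y+se_1)$ couples $\mu_0$ and $\nu_s$. Hence \eqref{eq: smooth} gives $\E[\Wp^p(\mu_0,\nu_s)-s^p]\lesssim s^{p-2}I_2+I_p$. Apply Proposition \ref{prop: priors}~(iii) to $I_2$, and then Markov's inequality.
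\end{proof}

Suppose that $d>2p>4$. As before, assume $\dl\ge\ell_n$ and take $k=n$. With $s=\dl\ge h$, we have $\Delta\le\dl^p$ and $I_p/(s^{p-2}h^2)\lesssim A^{2p/d-1}$. For a large fixed $A$, Lemma \ref{lem: fuzzy} therefore applies to $\mu_0,\mu_1,\nu_s$. It gives $\calR^{\Wp}_{n,m,d}(\dl)\gtrsim\dl^{-1}h^2\asymp\dl^{-1}\ell_n^2$. \qed

\subsection{Upper bound}
\label{sec: upper}
Let $\mu,\nu$ be any distributions on $B_d(1)$, and put $t=\Wp(\mu,\nu)$ and $\hat W=\Wp(\hat\mu_n,\hat\nu_m)$. Let $\pi$ be an optimal coupling, and let $\hat\pi,\hat\pi'$ be the empirical distributions of two independent samples of size $n$ from $\pi$. For two pairs $(u,v)$ and $(u',v')$, write
\[
a=\frac{(u-v)+(u'-v')}2,\qquad b=\frac{u+v}2-\frac{u'+v'}2.
\]
The next lemma holds for all $p$ and $d$.

\begin{lemma}
\label{lem: midpoint}
Any measurable choice of $\gamma\in\Pi(\hat\pi,\hat\pi')$ satisfies $\E\int\|a\|^p\,d\gamma\le t^p$ and
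\[
\E\big[|\hat W^p-t^p|\big]\lesssim n^{-1/2}+\E\int D(a,b)\,d\gamma.
\]
\end{lemma}

\begin{proof}
The first claim follows from convexity of $\|\cdot\|^p$. Let $f,g$ attain the maximum in \eqref{eq: duality}. Then $V=\int f\,d\hat\mu_n+\int g\,d\hat\nu_m$ has mean $t^p$, has variance $\lesssim1/n$, and satisfies $V\le\hat W^p$. Hence
\[
\E[|\hat W^p-t^p|]\le\E[\hat W^p-V]+\E[|V-t^p|]\lesssim\big(\E[\hat W^p]-t^p\big)+n^{-1/2}.
\]
Since $\hat\nu_m$ is the average of the empirical distributions of its subsamples of size $n$, convexity gives $\E[\hat W^p]\le\E[\Wp^p(\hat\mu_n,\hat\nu_n)]$. Under $\gamma$, each of $(u,v')$ and $(u',v)$ couples two independent empirical distributions with the same laws as $\hat\mu_n$ and $\hat\nu_n$. As $u-v'=a+b$ and $u'-v=a-b$,
\[
\E[\Wp^p(\hat\mu_n,\hat\nu_n)]\le\E\int\frac{\|a+b\|^p+\|a-b\|^p}2\,d\gamma.
\]
Now apply \eqref{eq: smooth} and the first claim.
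\end{proof}

If a set of pairs of $\pi$-mass $w$ is divided into $2^{d\ell}$ cells $Q$, then $\E[|\hat\pi(Q)-\hat\pi'(Q)|]$ is at most $2\pi(Q)\wedge\sqrt{2\pi(Q)/n}$ for each cell. By the Cauchy--Schwarz inequality,
\begin{equation}
\E\sum_Q|\hat\pi(Q)-\hat\pi'(Q)|\lesssim w\wedge\big(2^{d\ell/2}\sqrt{w/n}\big).
\label{eq: cells}
\end{equation}

Let $d>2p$. Take $\gamma$ from Lemma \ref{lem: greedy}, where at level $\ell$ the pairs are classified by the cube of $\calQ_\ell$ that contains their midpoint. By \eqref{eq: dyadic}, \eqref{eq: cells}, and \eqref{eq: series}, $\E\int\|b\|^p\,d\gamma\lesssim\Psi_p(1,n^{-1/2})\lesssim n^{-p/d}$. For $p>2$, H\"older's inequality then gives $\E\int\|a\|^{p-2}\|b\|^2\,d\gamma\lesssim t^{p-2}n^{-2/d}$. By Lemma \ref{lem: midpoint},
\[
\E[|\hat W^p-t^p|]\lesssim n^{-p/d}+\ind_{\{p>2\}}t^{p-2}n^{-2/d}.
\]
Finally, we use
\begin{equation}
|\hat W-t|\le\big(t^{1-p}|\hat W^p-t^p|\big)\wedge|\hat W^p-t^p|^{1/p}.
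\label{eq: root}
\end{equation}
The first bound gives $\E[|\hat W-t|]\lesssim t^{1-\alpha}n^{-\alpha/d}$ for $t\ge n^{-1/d}$. The second, with Jensen's inequality, gives $\E[|\hat W-t|]\lesssim n^{-1/d}$ for $t<n^{-1/d}$. In both cases, the error is $\lesssim n^{-1/d}\wedge(\dl^{1-\alpha}n^{-\alpha/d})$ when $t\ge\dl$. This completes the proof of Theorem \ref{thm: main}. \qed

\section{Proof of Theorem \ref{thm: small d}}
\label{sec: proof2}

\subsection{Lower bound}
We begin with the usual two-point bound, as in \cite{KW26}, for both distances at once.

\begin{proposition}
\label{prop: two point}
In the notation of Lemma \ref{lem: fuzzy}, $\calR(\dl)\gtrsim n^{-1/(2q)}\wedge(\dl^{1-q}n^{-1/2})$ for large $n$, provided that $\dl\le3/4$ for $\Wp$ and $\dl\le1$ for $\GW$.
\end{proposition}

\begin{proof}
We may assume $\dl^q\ge n^{-1/2}$. Let $\rho_u=(\frac12+u)\delta_{e_1}+(\frac12-u)\delta_{-e_1}$ for $0\le u\le1/2$. The off-diagonal mass $\theta$ of a coupling of $\rho_u$ and $\rho_0$ ranges over $[u,1-u]$, and the two costs are $2^p\theta$ and $32\theta(1-\theta)$. So $\sfd^q(\rho_u,\rho_0)$ equals $2^pu$ or $32u(1-u)$, and has slope at least $2$ on $[0,7/16]$. With $\Delta=n^{-1/2}/16$, it takes the values $\dl^q$ and $\dl^q+2\Delta$ at some $u_0\le3/8$ and $u_1\in[u_0,u_0+\Delta]$. The $\chi^2$-divergence of $\rho_{u_1}$ from $\rho_{u_0}$ is at most $\Delta^2/(1/4-u_0^2)\le1/(28n)$. Hence $\TV(\rho_{u_0}^{\otimes n},\rho_{u_1}^{\otimes n})\le\frac12(e^{1/28}-1)^{1/2}<0.1$, and Lemma \ref{lem: fuzzy} applies.
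\end{proof}

This settles the case $d\le4$ and the case $\dl\le n^{-1/(2p)}$. It remains to prove that, for $4<d\le2p$ and $\dl>n^{-1/(2p)}$,
\begin{equation}
\calR^{\Wp}_{n,m,d}(\dl)\gtrsim(\log n)^{-1}\,\dl^{1-2(1\vee(p/d))}n^{-2/d}.
\label{eq: goal}
\end{equation}

\medskip
\underline{Case 1} ($p\le d$). If $\dl^{p-2}n^{-2/d}\le n^{-1/2}\log n$, then \eqref{eq: goal} follows from Proposition \ref{prop: two point}. Otherwise, use Lemma \ref{lem: shift} with $k=n$ and $s=\dl\ge n^{-1/d}\ge h$. By Proposition \ref{prop: priors}~(iii),
\[
\frac{I_p}{s^{p-2}h^2}\lesssim A^{2/d}(\log n)^{2/d-1/2},
\]
which tends to zero because $d>4$. Fix $A$ large, and then take $n$ large. Lemma \ref{lem: fuzzy} gives the lower bound $\dl^{-1}(n\log n)^{-2/d}$, which implies \eqref{eq: goal}.

\medskip
\underline{Case 2} ($p>d$). Put $s=3/4$, $w=(\dl/s)^p$, and $k=\lceil10nw\rceil\ge\sqrt n$. Since $\calS$ has diameter at most $1/4$, we have $I_p\le s^{p-2}I_2\lesssim A^{4/d-1}s^{p-2}h^2$. Fix $A$ so that the last probability in Lemma \ref{lem: shift} is at most $0.2$. With $x_*=-e_1$, let
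\[
\tilde\mu_i=w\mu_i+(1-w)\delta_{x_*},\qquad\tilde\nu=w\nu_s+(1-w)\delta_{x_*}.
\]
We claim that $\Wp^p(\tilde\mu_i,\tilde\nu)=w\Wp^p(\mu_i,\nu_s)$. Convexity gives one inequality. For the other, note that in any coupling, the mass sent from $\calS$ to $x_*$ equals the mass sent from $x_*$ to $\calS+se_1$. Pairing these two portions with each other does not increase the cost, because $\|x-y\|\le1\le\|x_*-y\|$ for $x\in\calS$ and $y\in\calS+se_1$.

Among $n$ draws from $\tilde\mu_i$, more than $k$ come from $\mu_i$ with probability at most $nw/k\le0.1$. So Proposition \ref{prop: priors}~(i) gives $\TV(\E[\tilde\mu_0^{\otimes n}],\E[\tilde\mu_1^{\otimes n}])\le0.2$. Lemma \ref{lem: fuzzy}, with $w\Delta\le\dl^p$ in place of $\Delta$, yields the lower bound
\[
\dl^{1-p}w\Delta\asymp\dl\,(k\log k)^{-2/d}\gtrsim\dl^{1-2p/d}(n\log n)^{-2/d},
\]
which again implies \eqref{eq: goal}. \qed

\subsection{Upper bound}
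We keep the notation of Section \ref{sec: upper}, and put $\tau_0=n^{-1/(2p)}$ and $\tau=t\vee\tau_0$. Sort the pairs $(u,v)$ into the layers
\[
\Omega_0=\{\|u-v\|\le\tau\},\qquad\Omega_j=\{2^{j-1}\tau<\|u-v\|\le2^j\tau\}\quad(j\ge1).
\]
Only the $O(\log n)$ indices with $2^j\tau<4$ are needed, and sums over $j$ run over these. By Markov's inequality, $w_j:=\pi(\Omega_j)\lesssim2^{-jp}$.

Take $\gamma$ from Lemma \ref{lem: greedy}, where at level $\ell$ the pairs are classified by their layer and by the cube of $\calQ_\ell$ that contains their midpoint. Let $(u,v)\in\Omega_j$. If $(u',v')\in\Omega_j$ too, then $\|a\|\le2^j\tau$. If not, the two pairs are separated at level $0$, and $D(a,b)\lesssim1$. In either case, by \eqref{eq: dyadic},
\[
D(a,b)\lesssim\sum_{\ell\ge0}\big(2^{-p\ell}+\ind_{\{p>2\}}(2^j\tau)^{p-2}2^{-2\ell}\big)\,\ind_{\{\text{the pairs are separated at level }\ell\}}.
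\]
Applying \eqref{eq: cells} to each layer gives
\[
\E\int D(a,b)\,d\gamma\lesssim\sum_j\Psi_p\big(w_j,\sqrt{w_j/n}\big)+\ind_{\{p>2\}}\sum_j(2^j\tau)^{p-2}\,\Psi_2\big(w_j,\sqrt{w_j/n}\big).
\]
Since $\sum_j\sqrt{w_j}\lesssim1$, the bound \eqref{eq: series} shows that the first sum is $\lesssim L_nn^{-1/2}$, and that so is the second term when $d\le4$. When $d>4$, the second term is bounded by a constant times
\[
n^{-2/d}\sum_j(2^j\tau)^{p-2}w_j^{1-2/d}\lesssim\tau^{p-2}n^{-2/d}\sum_j2^{2j(p/d-1)}.
\]
The last sum is $O(1)$ for $p<d$, $O(\log n)$ for $p=d$, and $O(\tau^{2-2p/d})$ for $p>d$. Lemma \ref{lem: midpoint} thus yields
\[
\E[|\hat W^p-t^p|]\lesssim L_n\,\tau^{p-1}\zeta_n(\tau).
\]
The function $\zeta_n$ is nonincreasing, and $\zeta_n(\tau_0)\asymp\tau_0$ because $d\le2p$. Use the first bound in \eqref{eq: root} if $t\ge\tau_0$, and the second otherwise. For $t\ge\dl$, this gives $\E[|\hat W-t|]\lesssim L_n\zeta_n(\tau)\le L_n\zeta_n(\dl\vee\tau_0)\asymp L_n\xi_n(\dl)$. \qed

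\section{Proof of Theorem \ref{thm: GW}}
\label{sec: proof3}

\subsection{Preliminaries}
We use the priors of Section \ref{sec: priors} with $k=n$ and $z=7e_1/8$. Two independent draws from $\nu$ are at least $7/4$ apart with probability $1/2$, so $\Phi(\nu)>9/2$. Moreover, $\nu$ has mean zero, and its covariance matrix dominates that of the uniform distribution on the grid. The latter is $h^2(M^2-1)/12\gtrsim1$ times the identity.

\begin{lemma}
\label{lem: GW}
For every realization of the weights, $h^2\nu(H_i)\lesssim\GW^2(\mu_i,\nu)\lesssim\mathsf{W}_2^2(\mu_i,\nu)$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ and $(X',Y')$ be independent with law $\pi\in\Pi(\mu_i,\nu)$, and put $U=\|X-X'\|^2-\|Y-Y'\|^2$. The upper bound follows from $|U|\le4(\|X-Y\|+\|X'-Y'\|)$.

For the lower bound, let $\tilde Y$ be a conditionally independent copy of $Y$ given $X$, with $(X,Y,\tilde Y)$ independent of $(X',Y')$. Replacing $Y$ by $\tilde Y$ does not change the law of $U$, so
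\[
4\E[U^2]\ge\E\big[(\|Y-Y'\|^2-\|\tilde Y-Y'\|^2)^2\big]\ge4\E\big[\langle Y-\tilde Y,Y'\rangle^2\big]\gtrsim\E[\|Y-\tilde Y\|^2]\ge h^2\Prob(Y\ne\tilde Y).
\]
The second inequality holds because $Y'$ is centered and independent of $(Y,\tilde Y)$. Since $\pi(x,y)\le1/|\calS|$,
\[
\Prob(Y=\tilde Y)=\sum_{x\in\calS\setminus H_i}\sum_{y}\frac{\pi(x,y)^2}{\mu_i(\{x\})}\le\frac{|\calS\setminus H_i|}{|\calS|}=1-\nu(H_i).\qedhere
\]
\end{proof}

\subsection{Lower bound}
By Proposition \ref{prop: two point}, it suffices to show that $\calR^{\mathsf{GW}}_{n,m,d,d}(\dl)\gtrsim\dl^{-1}\ell_n^2$ for $d>4$ and $\ell_n\le\dl\le1$. By Lemma \ref{lem: GW} and Proposition \ref{prop: priors}~(ii), there is $c_1\in(0,1]$, depending only on $d$, such that $\GW^2(\mu_1,\nu)\ge c_1h^2$ with probability at least $0.9$. Put $\Delta=c_1h^2/4$. By Lemma \ref{lem: GW} and Proposition \ref{prop: priors}~(iii), we can fix $A$ so that $\GW^2(\mu_0,\nu)\le\Delta/4$ with probability at least $0.9$.

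By \eqref{eq: variance}, each moment of $\mu_i$ of order at most four differs from that of $\nu$ by $O(J^{-1/2})$ in mean. Hence $\E[|\Phi(\mu_i)-\Phi(\nu)|]\lesssim J^{-1/2}\asymp h^{d/2}=o(\Delta)$. For large $n$, it follows that $|\Phi(\mu_i)-\Phi(\nu)|\le\Delta/4$ with probability at least $0.9$.

Since $\Phi(\nu)>9/2$ and $\Delta\le1/8$, there is $\beta\in(1/2,1)$ with $(1-\beta)^2\Phi(\nu)=\dl^2+\Delta/2$. Let $\tilde\nu$ be the image of $\nu$ under $y\mapsto\sqrt\beta\,y$. As in \cite{KW26}, the identity $(x-\beta y)^2=\beta(x-y)^2+(1-\beta)(x^2-\beta y^2)$, applied to the squared distances, gives
\[
\GW^2(\mu_i,\tilde\nu)=\dl^2+\Delta/2+\beta\,\GW^2(\mu_i,\nu)+(1-\beta)\big(\Phi(\mu_i)-\Phi(\nu)\big).
\]
With probability at least $0.8$ in each case, this lies in $[\dl^2,\dl^2+\Delta]$ for $i=0$ and is at least $\dl^2+2\Delta$ for $i=1$. As $\Delta\le\dl^2$, Lemma \ref{lem: fuzzy} gives the lower bound $\dl^{-1}\Delta\asymp\dl^{-1}\ell_n^2$. \qed

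\subsection{Upper bound}
By the analogue of \eqref{eq: root} with exponent $2$, it suffices to show that
\begin{equation}
\E\big[|\GW^2(\hat\mu_n,\hat\nu_m)-\GW^2(\mu,\nu)|\big]\lesssim\overline\varphi_N^2
\label{eq: zhang}
\end{equation}
for all $\mu,\nu$ on the unit balls. This is Theorem 4.2 of \cite{ZGMS24}. Because that theorem is stated for $n=m$, we recall its proof, which covers all $n$ and $m$.

Assume $d=d_x\le d_y$, and translate $\mu$ and $\nu$ to have mean zero. For any distributions $\mu',\nu'$ on $B_{d_x}(2),B_{d_y}(2)$, expanding the square shows that $\GW^2(\mu',\nu')$ equals
\[
\min_{\pi\in\Pi(\mu',\nu')}\Big\{-4\int\|x\|^2\|y\|^2\,d\pi-8\Big\|\int xy^\top d\pi\Big\|_{\mathrm F}^2\Big\},
\]
plus a polynomial in the moments of $\mu'$ and $\nu'$, plus an error bounded by a constant times the sum of the norms of their means. Completing the square, the minimum equals
\[
\min_{\|\Gamma\|_{\mathrm F}\le2}\big\{32\|\Gamma\|_{\mathrm F}^2+\OT_{\sfc_\Gamma}(\mu',\nu')\big\},\qquad\sfc_\Gamma(x,y)=-4\|x\|^2\|y\|^2-32x^\top\Gamma y.
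\]
The costs $\sfc_\Gamma$ are concave in $x$ and uniformly Lipschitz on $[-2,2]^d\times B_{d_y}(2)$. So in \eqref{eq: duality} we may take $f$ in a fixed class $\calF$ of uniformly bounded, uniformly Lipschitz, concave functions on $[-2,2]^d$. We may take $g$ in the class $\calG$ of functions $y\mapsto\min_x\{\sfc_\Gamma(x,y)-f(x)\}$ with $f\in\calF$ and $\|\Gamma\|_{\mathrm F}\le2$. Hence the left side of \eqref{eq: zhang} is bounded by a constant times
\[
N^{-1/2}+\E\sup_{f\in\calF}\Big|\int f\,d(\hat\mu_n-\mu)\Big|+\E\sup_{g\in\calG}\Big|\int g\,d(\hat\nu_m-\nu)\Big|.
\]
By Bronshtein's theorem \cite{Bro76}, $\calF$ is covered by $\exp(O(\epsilon^{-d/2}))$ balls of radius $\epsilon\le1$ in the supremum norm. The same holds for $\calG$, since $g$ is a Lipschitz function of $(f,\Gamma)$. For uniformly bounded classes with such covers, Dudley's entropy bound \cite[Theorem 16]{LB04} shows that each expected supremum is $\lesssim\theta+N^{-1/2}\int_\theta^1\epsilon^{-d/4}\,d\epsilon$ for all $0<\theta\le1/2$. The choice $\theta=N^{-2/(d\vee4)}$ gives \eqref{eq: zhang}. \qed

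\begin{thebibliography}{CRLVP20}

\bibitem[Bro76]{Bro76}
E.~M. Bronshtein. $\varepsilon$-entropy of convex sets and functions. \emph{Siberian Math. J.}, 17(3):393--398, 1976.

\bibitem[CRLVP20]{CRLVP20}
L.~Chizat, P.~Roussillon, F.~L\'eger, F.-X. Vialard, and G.~Peyr\'e. Faster Wasserstein distance estimation with the Sinkhorn divergence. In \emph{Advances in Neural Information Processing Systems 33}, 2020.

\bibitem[DSS13]{DSS13}
S.~Dereich, M.~Scheutzow, and R.~Schottstedt. Constructive quantization: approximation by empirical measures. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49(4), 2013.

\bibitem[Dud69]{Dud69}
R.~M. Dudley. The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.}, 40(1):40--50, 1969.

\bibitem[FG15]{FG15}
N.~Fournier and A.~Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields}, 162:707--738, 2015.

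\bibitem[HSM24]{HSM24}
S.~Hundrieser, T.~Staudt, and A.~Munk. Empirical optimal transport between different measures adapts to lower complexity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60(2), 2024.

\bibitem[JHW18]{JHW18}
J.~Jiao, Y.~Han, and T.~Weissman. Minimax estimation of the $L_1$ distance. \emph{IEEE Trans. Inform. Theory}, 64(10), 2018.

\bibitem[KW25]{KW25}
K.~Kato and B.~Wang. Convergence of empirical Gromov--Wasserstein distance. arXiv:2508.03985, 2025.

\bibitem[KW26]{KW26}
K.~Kato and B.~Wang. Minimax rates for estimating optimal transport distances with vanishing separation. arXiv:2611.37713, 2026.

\bibitem[LB04]{LB04}
U.~von Luxburg and O.~Bousquet. Distance-based classification with Lipschitz functions. \emph{J. Mach. Learn. Res.}, 5:669--695, 2004.

\bibitem[Lia19]{Lia19}
T.~Liang. On the minimax optimality of estimating the Wasserstein metric. arXiv:1908.10324, 2019.

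\bibitem[M\'em11]{Mem11}
F.~M\'emoli. Gromov--Wasserstein distances and the metric approach to object matching. \emph{Found. Comput. Math.}, 11:417--487, 2011.

\bibitem[MN24]{MN24}
T.~Manole and J.~Niles-Weed. Sharp convergence rates for empirical optimal transport with smooth costs. \emph{Ann. Appl. Probab.}, 34(1B), 2024.

\bibitem[NR22]{NR22}
J.~Niles-Weed and P.~Rigollet. Estimation of Wasserstein distances in the spiked transport model. \emph{Bernoulli}, 28(4):2663--2688, 2022.

\bibitem[San15]{San15}
F.~Santambrogio. \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser, 2015.

\bibitem[SH25]{SH25}
T.~Staudt and S.~Hundrieser. Convergence of empirical optimal transport in unbounded settings. \emph{Bernoulli}, 2025. arXiv:2306.11499.

\bibitem[\v{S}pa08]{Spa08}
R.~\v{S}palek. A dual polynomial for OR. arXiv:0803.4516, 2008.

\bibitem[Tsy09]{Tsy09}
A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

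\bibitem[VV11]{VV11}
G.~Valiant and P.~Valiant. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. In \emph{Proceedings of the 43rd ACM Symposium on Theory of Computing}, 2011.

\bibitem[Wan26]{Wan26}
Q.~Wang. Settling the sample complexity of R\'enyi entropy estimation. arXiv:2610.10389, 2026.

\bibitem[WB19]{WB19}
J.~Weed and F.~Bach. Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. \emph{Bernoulli}, 25(4A), 2019.

\bibitem[WY16]{WY16}
Y.~Wu and P.~Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory}, 62(6), 2016.

\bibitem[ZGMS24]{ZGMS24}
Z.~Zhang, Z.~Goldfeld, Y.~Mroueh, and B.~K. Sriperumbudur. Gromov--Wasserstein distances: entropic regularization, duality and sample complexity. \emph{Ann. Statist.}, 52(4):1616--1645, 2024.

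\end{thebibliography}

\end{document}
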